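# A short proof of Kian's single-measurement uniqueness theorem for diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian proved that one boundary measurement of a classical or time-fractional diffusion determines the order of the equation, an obstacle, two coefficients and the internal sources. We give a shorter proof that uses only textbook analysis, and we remove several hypotheses. A ground-state substitution replaces inverse spectral theory, and one resolvent lemma handles both the partial data and the sources. The uniqueness theorem for $C^1$ conductivities that we need is also proved in full, in the plane by a brief extremal argument.

## 1. Introduction

### 1.1. The theorem

Let $\tilde\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open with $C^2$ boundary. Fix open sets $\Gamma_{\rm in},\Gamma_{\rm out}\subset\partial\tilde\Omega$ with
$$\Gamma_{\rm in}\cup\Gamma_{\rm out}=\partial\tilde\Omega,\qquad S:=\Gamma_{\rm in}\cap\Gamma_{\rm out}\ne\emptyset .$$
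Our $\Gamma_{\rm in}$ is the set $\Gamma_{in,*}$ of [K]. Fix times $0<\tau_1<\tau_2\le T$ and a function $\sigma\in L^1(0,T)$ with $\operatorname{supp}\sigma\subset[0,\tau_1)$.

A *system* consists of:

- an order $\alpha\in(0,2)$;
- an open set $\omega$ with $C^2$ boundary such that $\overline\omega\subset\tilde\Omega$ and $\Omega=\tilde\Omega\setminus\overline\omega$ is connected;
- coefficients $a\in C^1(\overline\Omega)$ and $\rho,q\in L^\infty(\Omega)$ with $\inf a>0$, $\inf\rho>0$ and $q\ge0$;
- sources $u_0,f\in L^2(\Omega)$.

Its state $u$ solves
$$\rho\,\partial_t^\alpha u-\operatorname{div}(a\nabla u)+qu=\sigma(t)f(x),\qquad u|_{\partial\tilde\Omega}=\Phi,\quad u|_{\partial\omega}=0,\quad u|_{t=0}=u_0,$$
with $\partial_tu|_{t=0}=0$ if $\alpha>1$. Here $\partial_t^\alpha$ is the Caputo derivative. The input is
$$\Phi(t,x)=\sum_{k\ge1}d_k\psi_k(t)\chi(x)\eta_k(x),$$
where:

- $\chi\in C^2(\partial\tilde\Omega)$ equals $1$ on $\Gamma_{\rm in}$;
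- the $\eta_k$ are unit vectors with dense span in $H^{3/2}(\partial\tilde\Omega)$;
- $\tau_1=t_0<t_1<\cdots$ and $t_k\to\tau_2$;
- $\psi_k\in C^\infty(\mathbb R)$ is nonnegative, is not identically zero, vanishes for $t\le t_{2k-2}$ and is constant for $t\ge t_{2k-1}$;
- $d_k>0$ and $\sum d_k\|\psi_k\|_{W^{3,\infty}}<\infty$.

Functions on $\partial\tilde\Omega$ are extended by zero to $\partial\omega$, and $\sigma$ is extended by zero to $t\ge T$.

As in [K, Definition 3.1], $u$ is the $L^2(\Omega)$-valued function on $(0,\infty)$ whose Laplace transform satisfies, for large $p$,
$$-\operatorname{div}(a\nabla\hat u)+(q+p^\alpha\rho)\hat u=\hat\sigma f+p^{\alpha-1}\rho u_0,\qquad \hat u|_{\partial\Omega}=\hat\Phi. \tag{1}$$
We shall see that $\int_0^tu$ is locally integrable with values in $H^2(\Omega)$. So the flux $a\partial_\nu u$ is defined as a distribution in $t$. It is the ordinary trace wherever $u$ is locally integrable with values in $H^s(\Omega)$ for some $s>3/2$.

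**Theorem 1.** *Consider two systems, indexed by $j=1,2$, that satisfy the following conditions.*

**(A)** *On $\Omega_1\cap\Omega_2$ one of the following holds:* (i) $\rho_1=\rho_2$; (ii) $a_1=a_2$; (iii) $q_1=q_2$.

**(B)** *One of the following holds:* (iv) $f_1=f_2$ *on* $\Omega_1\cap\Omega_2$; (v) $\sigma\not\equiv0$ *and* $u_0^1=u_0^2$ *on* $\Omega_1\cap\Omega_2$; (vi) $\sigma\not\equiv0$ *and* $\operatorname{supp}\sigma\subset(\tau_0,\tau_1)$ *for some* $\tau_0>0$.

**(C)** *There is a connected open set $O\subset\Omega_1\cap\Omega_2$ on which $(a_1,\rho_1,q_1)=(a_2,\rho_2,q_2)$, such that $\partial(\omega_1\cup\omega_2)\subset\partial O$ and $\partial O\cap\Gamma_{\rm out}$ has nonempty interior.*

*If $a_1\partial_\nu u^1=a_2\partial_\nu u^2$ on $(0,\tau_2)\times\Gamma_{\rm out}$, then*
$$\alpha_1=\alpha_2,\quad\omega_1=\omega_2,\quad (a_1,\rho_1,q_1)=(a_2,\rho_2,q_2),\quad u_0^1=u_0^2,\quad f_1=f_2 .$$

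The interior in (C) is taken in $\partial O$. Equivalently, $O$ coincides with $\tilde\Omega$ near some point of $\Gamma_{\rm out}$. This is the sense in which [K] uses the condition, since Cauchy data are continued there from $\Gamma_{\rm out}$ into $O$. For Lipschitz $O$ it is the same as taking the interior in $\partial\tilde\Omega$.

### 1.2. Earlier work

Inputs of this type go back to Avdonin and Seidman [AS]. For known order, and without obstacle or sources, two coefficients were recovered from many measurements in [KOSY] and from one measurement in [KLLY]. Both papers reduce the problem to the inverse spectral theorem of Canuto and Kavian [CK].

Kian's main theorem [K, Theorem 2.1] is Theorem 1 under these additional hypotheses:

- $\nabla a_1=\nabla a_2$ on $\partial\tilde\Omega$;
- $|\rho_1-\rho_2|\le C\operatorname{dist}(\cdot,\partial\tilde\Omega)^2$;
- $\psi_1$ has compact support;
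- $\eta_1$ has constant sign, $\chi\eta_1\not\equiv0$, and $\eta_1\in W^{2-1/r,r}(\partial\tilde\Omega)$ for some $r>d/2$.

His is the only proof we know. Later papers on simultaneous recovery, such as [CJLZ, J, LLO], concern different settings. The variants in [K] with a convection term or on manifolds are not treated here.

### 1.3. What is new

We drop the four hypotheses above and replace the main ingredients of the proof.

| Task | In [K] | Here |
|---|---|---|
| Analyticity in time | Propositions from two earlier papers | One contour integral |
| Order | Long-time Mittag-Leffler asymptotics and Hopf's lemma | First-order expansion of an energy |
| Obstacle | An auxiliary Dirichlet problem on $\omega_2\setminus\overline{\omega_1}$ | Positivity of one solution |
| Coefficients | Boundary spectral data from [KLLY], then [CK] | Gram matrices, a ground-state substitution and Proposition 3 |
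| Sources | Fractional [JLLY] and parabolic unique continuation | Lemma 2, already needed for the coefficients |

Proposition 3 is uniqueness in Calderón's problem for $C^1$ conductivities. It is known [BU, HT], and a reader who accepts it may stop after Section 3. We prove it in Section 4, so that **no result on inverse problems or fractional equations is used without proof**. Its planar proof appears to be new.

The induction in Step 1 and the use of unique continuation in $O$ follow [KLLY, K]. Reading the order off the Laplace transform is a known device; see [LHY]. The density statement in Lemma 2 and the unitary operator in Step 4 follow Behrndt and Rohleder [BR].

### 1.4. Standard tools

We use the following facts about $-\operatorname{div}(a\nabla v)+(q+\lambda\rho)v=F$ with $\lambda\ge0$ [GT, Chapters 8 and 9].

- The Dirichlet problem is well posed in $H^2(\Omega)$ for data in $L^2(\Omega)\times H^{3/2}(\partial\Omega)$.
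- If $F=0$ and the boundary value is $C^2$, then $v\in C^1(\overline\Omega)$.
- If in addition the boundary value is nonnegative and not identically zero, then $v>0$ in $\Omega$.

We also use unique continuation [Hö, §17.2]. If $v\in H^2_{\rm loc}$ satisfies $|\Delta v|\le C(|v|+|\nabla v|)$ in a connected open set and vanishes on a nonempty open subset, then $v=0$. Extension by zero gives the same conclusion when $v\in H^2$ has zero Cauchy data on an open $C^2$ piece of the boundary.

## 2. Elliptic preliminaries

Fix one system, and let $(\cdot,\cdot)$ be the inner product of $L^2(\Omega,\rho\,dx)$. The operator $A=\rho^{-1}(-\operatorname{div}a\nabla+q)$, with domain $H^2\cap H^1_0$, is positive and self-adjoint, and has compact inverse. Put $R(\lambda)=(A+\lambda)^{-1}$. Let $P(\lambda)g$ be the solution of
$$-\operatorname{div}(a\nabla v)+(q+\lambda\rho)v=0,\qquad v|_{\partial\Omega}=g.$$
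Then
$$P(\lambda)=P(0)-\lambda R(\lambda)P(0)=AR(\lambda)P(0).$$

By the spectral theorem, $AR(\lambda)$ is uniformly bounded in each sector $|\arg\lambda|\le\vartheta<\pi$, and it tends strongly to $0$ as $\lambda\to+\infty$. Hence $R(\lambda):L^2\to H^2$ is uniformly bounded in each such sector, and
$$R(\lambda)v\to0\ \text{ in }H^2,\qquad P(\lambda)g\to0\ \text{ in }L^2\qquad(\lambda\to+\infty). \tag{2}$$

For $\lambda\ge0$ and real functions, define
$$B_\lambda(v,z)=\int_\Omega \big(a\nabla v\cdot\nabla z+(q+\lambda\rho)vz\big),\qquad E_\lambda(g,h)=\int_{\partial\Omega}h\,a\,\partial_\nu P(\lambda)g .$$
Green's formula gives $E_\lambda(g,h)=B_\lambda(P(\lambda)g,z)$ for every $z\in H^1$ with trace $h$. So $E_\lambda$ is symmetric, and
$$E_\lambda(g,h)-E_\mu(g,h)=(\lambda-\mu)\,(P(\lambda)g,P(\mu)h). \tag{3}$$

Write $\mathcal D(\Gamma)$ for the real $C^2$ functions on $\partial\Omega$ with support in $\Gamma$.

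**Lemma 2.** *Let $\Gamma\subset\partial\Omega$ be open and nonempty, and let $v\in L^2(\Omega)$. If $\partial_\nu R(\lambda)v=0$ on $\Gamma$ for all $\lambda$ in some open subinterval of $(0,\infty)$, then $v=0$. Moreover, the functions $P(\lambda)g$ with $\lambda>0$ and $g\in\mathcal D(\Gamma)$ span a dense subspace of $L^2(\Omega)$.*

*Proof.* The function $\lambda\mapsto R(\lambda)v$ is meromorphic on $\mathbb C$ with values in $H^2$. Its residues are the projections of $v$ onto the eigenspaces of $A$. By analytic continuation, each residue has zero Cauchy data on $\Gamma$. It therefore vanishes by unique continuation, and so $v=0$.

The second claim follows from the first and from Green's formula
$$(v,P(\lambda)g)=-\int_{\partial\Omega}g\,a\,\partial_\nu R(\lambda)v.\qquad\square$$

Finally, we record the weak form of the Liouville transformation. For positive $b\in C^1(\overline\Omega)$ put
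$$V_b(\phi)=-\int_\Omega\nabla b\cdot\nabla(\phi/b)=\int_\Omega\big(|\nabla\log b|^2\phi-\nabla\log b\cdot\nabla\phi\big).$$
For $y,z\in H^1(\Omega)$ and $\ell=\log(b_1/b_2)$, the product rule gives
$$\int_\Omega b^2\,\nabla(y/b)\cdot\nabla(z/b)=\int_\Omega\nabla y\cdot\nabla z+V_b(yz), \tag{4}$$
$$(V_{b_1}-V_{b_2})(b_1b_2\ell)=-\int_\Omega b_1b_2|\nabla\ell|^2. \tag{5}$$

## 3. Proof of Theorem 1

Write $Nv=a\partial_\nu v|_{\Gamma_{\rm out}}$. An index $j$ refers to the $j$-th system.

### Step 1. Separating the inputs

Choose $\theta\in(\pi/2,\pi)$ with $\alpha\theta<\pi$. Let $G$ be a Banach-valued holomorphic function on $\mathbb C\setminus(-\infty,0]$ such that $\|G(p)\|\le C|p|^{-\beta}$ for $|\arg p|\le\theta$, where $\beta>0$. Consider
$$t\longmapsto\frac1{2\pi i}\int e^{pt}G(p)\,dp,$$
where the integral runs upwards along the boundary of $\{|\arg p|<\theta,\ |p|>r\}$. This function does not depend on $r>0$, and it is holomorphic in a sector around $(0,\infty)$. Taking $r=1/t$ shows that it is $O(t^{\beta-1})$. By Fubini's theorem and Cauchy's formula, its Laplace transform is $G$.

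So there are operator-valued kernels $J,K,L$ mapping into $H^2(\Omega)$, with
$$\hat J=p^{\alpha-2}R(p^\alpha),\qquad \hat K=p^{-1}R(p^\alpha),\qquad \hat L=p^{-3}P(p^\alpha)=p^{-3}P(0)-p^{\alpha-3}R(p^\alpha)P(0).$$
They are analytic for $t>0$, integrable at $0$ and of polynomial growth. By (1) and uniqueness of the Laplace transform,
$$\int_0^tu=J(t)u_0+(K*\sigma)(t)\frac f\rho+\sum_{k\ge1}d_k\,(L*\psi_k'')(t)\,\chi\eta_k .$$
The series converges in $H^2(\Omega)$, locally uniformly in $t$.

Apply $N$, and subtract the formulas for the two systems term by term. Call the resulting terms $y_{\rm init}$, $y_{\rm src}$ and $y_k$, $k\ge1$. Equality of the fluxes says that their sum equals a constant $c\in L^2(\Gamma_{\rm out})$ on $(0,\tau_2)$. Put $y_0=y_{\rm init}+y_{\rm src}-c$, so that $\sum_{k\ge0}y_k=0$ on $(0,\tau_2)$.

Recall that $\operatorname{supp}\sigma\subset[0,t_0)$ and $\operatorname{supp}\psi_k''\subset[t_{2k-2},t_{2k-1}]$. Hence, for each $k\ge0$, the function $y_k$ is analytic on a neighbourhood of $[t_{2k},\infty)$, and all later terms vanish on $(0,t_{2k})$. If all earlier terms vanish identically, then $y_k=0$ on $(0,t_{2k})$, and so on $(0,\infty)$. By induction, $y_k\equiv0$ for all $k\ge0$.

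Take the Laplace transform of $y_k$ for $k\ge1$. We have $\hat\psi_k(p)>0$ for $p>0$, the $\eta_k$ have dense span, and $\chi g=g$ for $g\in\mathcal D(\Gamma_{\rm in})$. Therefore
$$N_1P_1(p^{\alpha_1})g=N_2P_2(p^{\alpha_2})g\qquad(p>0,\ g\in\mathcal D(\Gamma_{\rm in})). \tag{6}$$

### Step 2. The order

Take $0\ne g\in\mathcal D(S)$. By (6), the number $E^j_{p^{\alpha_j}}(g,g)$ does not depend on $j$. By (3), it equals
$$E^j_0(g,g)+p^{\alpha_j}\big(\|P_j(0)g\|_j^2+o(1)\big)\qquad(p\to0^+).$$
Since $P_j(0)g\ne0$, it follows that $\alpha_1=\alpha_2=:\alpha$.

### Step 3. The obstacle

Let $\lambda>0$, $g\in\mathcal D(S)$ and $v_j=P_j(\lambda)g$. By (C) and (6), the functions $v_1$ and $v_2$ solve the same equation in $O$ and have the same Cauchy data on an open piece of $\partial O$. Hence $v_1=v_2$ in $O$.

Choose $g\ge0$ with $g\ne0$, and extend $v_j$ by zero to $\omega_j$. Then $v_j$ is continuous on $\tilde\Omega$ and is positive exactly on $\Omega_j$. At a point of $\partial(\omega_1\cup\omega_2)\subset\overline O$, the two functions agree and one of them vanishes. So both vanish, and $\Omega_1$ does not meet $\partial(\omega_1\cup\omega_2)$.

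Since $\Omega_1$ is connected and contains $O$, it does not meet $\overline{\omega_1\cup\omega_2}$. Thus $\Omega_1\subset\Omega_2$. By symmetry $\Omega_1=\Omega_2=:\Omega$. As $\omega_j$ is the interior of its closure, $\omega_1=\omega_2=:\omega$.

We now claim that
$$E^1_\lambda(g,h)=E^2_\lambda(g,h)\qquad(\lambda>0,\ g\in\mathcal D(S),\ h\in\mathcal D(\partial\Omega)). \tag{7}$$
For $h\in\mathcal D(\Gamma_{\rm out})$ this follows from (6). For $h\in\mathcal D(\Gamma_{\rm in})$ it follows from (6) and the symmetry of $E_\lambda$. For $h\in\mathcal D(\partial\omega)$ it holds because the continuous fields $a_j\nabla P_j(\lambda)g$ agree on $\overline O\supset\partial\omega$. A partition of unity gives (7).

### Step 4. From $S$ to the whole boundary

By (3) and (7), and by continuity when $\lambda=\mu$,
$$(P_1(\lambda)g,P_1(\mu)h)_1=(P_2(\lambda)g,P_2(\mu)h)_2\qquad(\lambda,\mu>0,\ g\in\mathcal D(S),\ h\in\mathcal D(\partial\Omega)).$$
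In particular, the two families $\{P_j(\lambda)g:\lambda>0,\ g\in\mathcal D(S)\}$ have the same Gram matrix. By Lemma 2, both have dense span. So there is a unitary operator $U:L^2(\rho_1dx)\to L^2(\rho_2dx)$ with $UP_1(\lambda)g=P_2(\lambda)g$ for all these $\lambda$ and $g$.

For any $h\in\mathcal D(\partial\Omega)$, the displayed identity says that $UP_1(\mu)h-P_2(\mu)h$ is orthogonal to the second family. Hence $UP_1(\mu)h=P_2(\mu)h$. Using (3) again, we obtain:
$$E^1_\lambda(g,h)-E^2_\lambda(g,h)\ \text{ is independent of }\lambda>0,\ \text{ for all }g,h\in\mathcal D(\partial\Omega). \tag{8}$$

### Step 5. The ground-state substitution

For positive $\gamma\in C^1(\overline\Omega)$ let
$$\mathcal E_\gamma(g)=\min\Big\{\int_\Omega\gamma|\nabla v|^2:\ v\in H^1(\Omega),\ v|_{\partial\Omega}=g\Big\}.$$

**Proposition 3.** *Let $\gamma_1,\gamma_2\in C^1(\overline\Omega)$ be positive. If $\mathcal E_{\gamma_1}=\mathcal E_{\gamma_2}$ on $\mathcal D(\partial\Omega)$, then $\gamma_1=\gamma_2$.*

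This is proved in Section 4. To apply it, let $w=P(\lambda)1$, with boundary value $1$ on all of $\partial\Omega$. Then $w\in C^1(\overline\Omega)$ is positive. Put $\gamma=aw^2$. If $v\in C^1(\overline\Omega)$ has boundary value $g\in\mathcal D(\partial\Omega)$, the product rule gives
$$\int_\Omega\gamma|\nabla v|^2=B_\lambda(wv,wv)-B_\lambda(w,wv^2)=B_\lambda(wv,wv)-E_\lambda(1,g^2).$$
Such $v$ are dense among the $H^1$ functions with trace $g$. The right side is smallest when $wv=P(\lambda)g$. Hence
$$\mathcal E_\gamma(g)=E_\lambda(g,g)-E_\lambda(1,g^2).$$

Do this for both systems. By (8), the difference $\mathcal E_{\gamma_1}(g)-\mathcal E_{\gamma_2}(g)$ is independent of $\lambda$. On the other hand, using one fixed $C^1$ extension of $g$ and (2), we get
$$0\le\mathcal E_{\gamma_j}(g)\le C_g\|P_j(\lambda)1\|_{L^2}^2\to0\qquad(\lambda\to+\infty).$$
So the difference is zero, and Proposition 3 gives
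$$a_1w_1^2=a_2w_2^2\qquad\text{for every }\lambda>0. \tag{9}$$

### Step 6. The coefficients

Put $b_j=\sqrt{a_j}$. By (9), $y:=b_1w_1=b_2w_2$. In particular, $\ell=\log(b_1/b_2)$ vanishes on $\partial\Omega$.

Let $\phi\in C^1(\overline\Omega)$ vanish on $\partial\Omega$. Test the equation for $w_j$ with $\phi/(yb_j)$ and use (4):
$$V_{b_j}(\phi)+\int_\Omega\frac{q_j+\lambda\rho_j}{a_j}\,\phi=-\int_\Omega\nabla y\cdot\nabla(\phi/y).$$
The right side does not depend on $j$. Since $\lambda>0$ is arbitrary,
$$\frac{\rho_1}{a_1}=\frac{\rho_2}{a_2},\qquad (V_{b_1}-V_{b_2})(\phi)=\int_\Omega\Big(\frac{q_2}{a_2}-\frac{q_1}{a_1}\Big)\phi. \tag{10}$$

In cases (i) and (ii) we get $a_1=a_2$ at once. In case (iii), take $\phi=b_1b_2\ell$. By (5),
$$-\int_\Omega b_1b_2|\nabla\ell|^2=2\int_\Omega q_1\,\ell\sinh\ell\ge0 .$$
So $\ell=0$, and again $a_1=a_2$. In all cases, (10) now gives $\rho_1=\rho_2$ and $q_1=q_2$.

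### Step 7. The sources

The two systems now have the same operators. Put $v=u_0^1-u_0^2$ and $z=(f_1-f_2)/\rho$. The identity $y_0\equiv0$ from Step 1 reads
$$NJ(t)v+N(K*\sigma)(t)z=c\qquad(t>0). \tag{11}$$

In cases (iv) and (vi), the second term vanishes for small $t$. By analyticity $NJ(t)v\equiv c$, and hence $NR(p^\alpha)v=p^{1-\alpha}c$ for $p>0$. The left side is bounded on $(0,\infty)$ and tends to $0$ as $p\to\infty$, by (2). This forces $c=0$, and Lemma 2 gives $v=0$. In case (v), $v=0$ by hypothesis.

Now (11) gives $\hat\sigma(p)NR(p^\alpha)z=c$. Letting $p\to\infty$ shows that $c=0$. In cases (v) and (vi), $\hat\sigma\neq0$ on some interval, so $z=0$ by Lemma 2. In case (iv), $z=0$ by hypothesis. This proves Theorem 1. $\square$

## 4. Proof of Proposition 3

Symbols introduced in this section are local to it. Call $u$ *$\gamma$-harmonic* if $\operatorname{div}(\gamma\nabla u)=0$ weakly. By density and polarization, the hypothesis gives one symmetric bilinear form $\mathcal E$ on $H^{1/2}(\partial\Omega)$ such that, for $j=1,2$,
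$$\int_\Omega\gamma_j\nabla u\cdot\nabla v=\mathcal E(u|_{\partial\Omega},v|_{\partial\Omega})\qquad(u,v\in H^1(\Omega),\ u\ \gamma_j\text{-harmonic}). \tag{12}$$
By bilinearity, complex-valued functions are allowed. After a dilation we may assume that $\overline\Omega$ lies in the open unit ball. Put $b_j=\sqrt{\gamma_j}$.

### 4.1. Boundary values

We use energy localization, in the spirit of [KV]. Suppose that $\gamma_1>\gamma_2$ at a point of $\partial\Omega$. Let $B_r$ be the ball of radius $r$ about that point. Choose $r,\delta>0$ with $\gamma_1-\gamma_2\ge\delta$ on $\Omega\cap B_{2r}$.

Let $u$ be real and $\gamma_1$-harmonic, with trace supported in $B_r$. The definition of $\mathcal E_{\gamma_2}$ as a minimum gives $\int\gamma_1|\nabla u|^2\le\int\gamma_2|\nabla u|^2$. Therefore
$$\delta\int_{\Omega\cap B_{2r}}|\nabla u|^2\le C\int_{\Omega\setminus B_{2r}}|\nabla u|^2\le C'\int_\Omega u^2 .$$
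The last step is Caccioppoli's inequality: test the equation with $\kappa^2u$, where $\kappa$ is smooth, $\kappa=0$ on $B_r$ and $\kappa=1$ off $B_{2r}$.

Thus $\|u\|_{H^1}\le C\|u\|_{L^2}$ on an infinite-dimensional space, which contradicts Rellich's theorem. By symmetry, $b_1=b_2$ on $\partial\Omega$.

### 4.2. Dimension $d\ge3$

We use the exponential solutions of [SU], the norms and averaging idea of [HT], and the shifted Fourier series of [Ha]. A logarithmic average in one parameter replaces the average over size and direction in [HT].

Let $W=V_{b_1}-V_{b_2}$. Suppose that $y_j\in H^1(\Omega)$ and that $y_j/b_j$ is $\gamma_j$-harmonic, for $j=1,2$. By (12) and §4.1, the integral $\int\gamma_j\nabla(y_1/b_j)\cdot\nabla(y_2/b_j)$ does not depend on $j$. So (4) gives
$$W(y_1y_2)=0. \tag{13}$$
It suffices to prove that $W(e^{i\xi\cdot x})=0$ for all $\xi\in\mathbb R^d$. The compactly supported distribution $W$ then vanishes, by density also on $C^1(\overline\Omega)$. Then (5) and §4.1 give $b_1=b_2$.

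**Norms.** Fix $\xi$, and rotate coordinates so that $\xi=(0,0,2s,0,\dots,0)$ with $s\ge0$. For $\tau\ge1+s$ put
$$\zeta_{1,2}=\big(\pm\sqrt{\tau^2+s^2},\ \pm i\tau,\ is,\ 0,\dots,0\big).$$
Then $\zeta_j\cdot\zeta_j=0$ and $\zeta_1+\zeta_2=i\xi$.

On the cube $\Pi=(-\pi,\pi)^d$ use the orthonormal basis $e_k=(2\pi)^{-d/2}e^{ik\cdot x}$, where $k\in(\frac12+\mathbb Z)\times\mathbb Z^{d-1}$. The operator $-\Delta-2\zeta_j\cdot\nabla$ multiplies $e_k$ by
$$p_j(k)=|k|^2+2sk_3\pm2\tau k_2\mp2i\sqrt{\tau^2+s^2}\,k_1 .$$
We have $|p_j(k)|\ge\tau$ for all $k$, and $|p_j(k)|\ge|k|^2/2$ when $|k|\ge8\tau$. Hence
$$m_j(k,\tau):=|k|^2/|p_j(k)|\le\min\big(|k|^2/\tau,\ 64\tau\big). \tag{14}$$
Let $X_j$ be the Hilbert space of functions $r=\sum\hat r(k)e_k$ with finite norm $\|r\|_j^2=\sum|p_j(k)||\hat r(k)|^2$. Then
$$\|r\|_{L^2}\le\tau^{-1/2}\|r\|_j,\qquad\|\nabla r\|_{L^2}\le8\tau^{1/2}\|r\|_j .$$

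**Two estimates.** Extend each $\log b_j$ to a $C^1$ function supported in the unit ball. Define $\tilde V_j$ like $V_{b_j}$, but with the integral taken over $\Pi$. Put $W_\xi(\phi)=W(e^{i\xi\cdot x}\phi)$. Each of $\tilde V_1,\tilde V_2,W_\xi$ has the form
$$Z(\phi)=\int_\Pi(F_0\phi+F\cdot\nabla\phi),$$
with $F_0$ and $F$ bounded and independent of $\tau$. For $r\in X_j$ and $r'\in X_{j'}$, the product rule gives
$$|Z(rr')|,\ |Z(r\overline{r'})|\le\big(\tau^{-1}\|F_0\|_\infty+16\|F\|_\infty\big)\|r\|_j\|r'\|_{j'}. \tag{15}$$
For $Z=\tilde V_j$, the constant can be replaced by $o(1)$ as $\tau\to\infty$. Indeed, $F$ is then a uniformly small field plus a field in $C_c^\infty(\Pi)$, and integration by parts moves the second field into $F_0$.

Next, use Parseval's identity and $|k|\ge\frac12$. They give one sequence $(n_k)\in\ell^2$, independent of $\tau$, such that $|Z(e_k)|,|Z(\bar e_k)|\le|k|n_k$ for all three functionals. By the Cauchy–Schwarz inequality,
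$$|Z(r)|,\ |Z(\bar r)|\le\varepsilon(\tau)\|r\|_j,\qquad\varepsilon(\tau)^2:=\sum_kn_k^2\big(m_1(k,\tau)+m_2(k,\tau)\big). \tag{16}$$

**Solutions.** We seek $r_j\in X_j$ such that
$$\sum_kp_j(k)\hat r_j(k)\overline{\hat\varphi(k)}+\tilde V_j(r_j\bar\varphi)=-\tilde V_j(\bar\varphi)\qquad(\varphi\in X_j).$$
The first form is represented on $X_j$ by the unitary multiplier $p_j/|p_j|$. For large $\tau$, the second is represented by an operator of norm at most $\frac12$. So a solution exists, and $\|r_j\|_j\le2\varepsilon(\tau)$.

Put $y_j=e^{\zeta_j\cdot x}(1+r_j)$. For $\varphi\in C_c^\infty(\Omega)$ and $z=e^{-\zeta_j\cdot x}\bar\varphi$, the equation reads $\int\nabla y_j\cdot\nabla z+V_{b_j}(y_jz)=0$. By (4), $y_j/b_j$ is $\gamma_j$-harmonic in $\Omega$. Now (13), (15) and (16) give
$$|W(e^{i\xi\cdot x})|=|W_\xi(r_1+r_2+r_1r_2)|\le C\varepsilon(\tau)^2 .$$

**Averaging.** It remains to show that $\liminf_{\tau\to\infty}\varepsilon(\tau)=0$. For $\Theta\ge2+s$ let
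$$M_j(k,\Theta)=\frac1{\log\Theta}\int_{1+s}^\Theta m_j(k,\tau)\frac{d\tau}\tau .$$
For fixed $k$, this tends to $0$ as $\Theta\to\infty$, by (14). We claim that it is bounded uniformly in $k$ and $\Theta$.

For $|k|\le4s$, the claim follows from (14). For $|k|>4s$ we have $|k|^2+2sk_3\ge|k|^2/2$. The real part of $p_j(k)$ and (14) then give
$$m_j(k,\tau)\le\min\Big(64\Theta,\ \frac2{|1-\beta\tau|}\Big),\qquad\beta=\frac{\mp2k_2}{|k|^2+2sk_3}.$$
This is at most $4$ unless $\beta\tau\in[\frac12,\frac32]$. That range contributes at most
$$\int_{1/2}^{3/2}\min\Big(64\Theta,\frac2{|1-t|}\Big)\frac{dt}t=O(\log\Theta)$$
to the integral, which proves the claim.

By dominated convergence in $k$,
$$\frac1{\log\Theta}\int_{1+s}^\Theta\varepsilon(\tau)^2\,\frac{d\tau}\tau\to0\qquad(\Theta\to\infty).$$
Hence $\liminf_{\tau\to\infty}\varepsilon(\tau)=0$, which completes the case $d\ge3$.

### 4.3. Dimension $d=2$

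As in [BU, AP], we pass to a first-order equation. Those proofs, like [N], use a $\bar\partial$-equation in a spectral parameter. We use an extremal argument instead. It was suggested by the role of zero-free functions in the Gleason–Kahane–Żelazko theorem.

Identify $\mathbb R^2$ with $\mathbb C$. Let $D=\{|z|<2\}$, and call $\{1<|z|<2\}$ *the ring*. Extend $\log b_1$ to a $C^1$ function supported in the unit disc, and put $b_2=b_1$ off $\Omega$. By §4.1, $b_2$ is Lipschitz. Set $\gamma_j=b_j^2$ and $Q_j^0=\bar\partial b_j/b_j$ on $\mathbb C$.

Let $\mathcal B$ be the set of all $Q\in L^\infty(\mathbb C)$ supported in $\{|z|\le1\}$ with $\|Q\|_\infty\le\max_j\|Q_j^0\|_\infty$. It is compact and metrizable in the weak-$*$ topology. For $Q\in\mathcal B$, a *$Q$-solution* is a bounded continuous function $w$ on $D$ with
$$\bar\partial w=Q\bar w .$$
Let $\mathcal H$ be the algebra of bounded holomorphic functions on $D$.

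We use the Cauchy transform $\mathcal C\phi=\frac1{\pi z}*\phi$ of functions $\phi\in L^4$ supported in $\{|z|\le1\}$ [V, Chapter I]. It is the only solution of $\bar\partial v=\phi$ that vanishes at infinity. It lies in $H^1_{\rm loc}$, and $\|\mathcal C\phi\|_{C^{1/2}(\mathbb C)}\le C\|\phi\|_{L^4}$. In particular, $Q$-solutions lie in $H^1_{\rm loc}(D)$, and $H^1_{\rm loc}$ solutions of the equation are continuous.

We need three classical facts.

**(a) Similarity principle.** If $\bar\partial w=Q\bar w$ and $s=\mathcal C(Q\bar w/w)$, with the quotient read as $0$ where $w=0$, then $we^{-s}$ is holomorphic. This follows from the product rule.

**(b) Solvability.** For $h\in\mathcal H$, the equation $w=h+\mathcal C(Q\bar w)$ has a unique bounded continuous solution $w=\mathcal T_Qh$ on $D$. The map $\mathcal T_Q$ is a real-linear bijection from $\mathcal H$ onto the $Q$-solutions. Moreover $\inf|\mathcal T_Q1|>0$, and $Q\mapsto\mathcal T_Qh$ is continuous from $\mathcal B$ to the uniform norm.

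To see this, suppose first that $h$ is constant. A solution then extends to $\mathbb C$ and tends to $h$ at infinity. By (a) and Liouville's theorem, $w=he^s$. This gives uniqueness and the lower bound. Existence follows from the Fredholm alternative. Every $Q$-solution arises in this way, because $w-\mathcal C(Q\bar w)\in\mathcal H$.

For continuity, let $Q_n\to Q$ and $w_n=\mathcal T_{Q_n}h$. If $(w_n)$ is bounded, it is precompact by the Arzelà–Ascoli theorem, and every limit point solves the equation for $\mathcal T_Qh$. If it were unbounded, the same argument applied to $w_n/\|w_n\|_\infty$ would give a nonzero solution with $h=0$, which is impossible.

**(c) Invariance.** If $G$ is invertible in $\mathcal H$, then $Q^G:=Q\bar G/G$ belongs to $\mathcal B$. A function $w$ is a $Q$-solution if and only if $w/G$ is a $Q^G$-solution.

**Matched pairs.** Call $(Q_1,Q_2)\in\mathcal B^2$ *matched* if every $Q_1$-solution $w_1$ agrees on the ring with some $Q_2$-solution $w_2$, called its *partner*. In that case $w_1-w_2$ has compact support, so it equals $\mathcal C(Q_1\bar w_1-Q_2\bar w_2)$. Hence the partner of $\mathcal T_{Q_1}h$ can only be $\mathcal T_{Q_2}h$.

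So a pair is matched exactly when $\mathcal T_{Q_1}h=\mathcal T_{Q_2}h$ on the ring for all $h\in\mathcal H$. By (b), the set $\mathcal M$ of matched pairs is compact. By (c), it is invariant under $(Q_1,Q_2)\mapsto(Q_1^G,Q_2^G)$.

The pair $(Q_1^0,Q_2^0)$ is matched. Indeed, for real $u$ and $v$, the function $w=b_ju+iv/b_j$ satisfies $\bar\partial w=Q_j^0\bar w$ exactly when
$$v_y=\gamma_ju_x,\qquad v_x=-\gamma_ju_y .$$
Given such a pair $(u_1,v_1)$ for $j=1$, replace $u_1$ inside $\Omega$ by the $\gamma_2$-harmonic function with the same trace. By (12), the resulting function $u_2$ is $\gamma_2$-harmonic in $D$. Since $D$ is simply connected, $u_2$ has a conjugate $v_2$. We normalize $v_2$ to equal $v_1$ on the ring, and this gives the partner.

Note also that $\mathcal T_{Q_j^0}1=b_j$.

**The extremal argument.** Fix $z_0\in\Omega$. By (b), the maximum
$$\mu=\max_{(Q_1,Q_2)\in\mathcal M}\frac{|\mathcal T_{Q_2}1(z_0)|}{|\mathcal T_{Q_1}1(z_0)|}$$
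is attained. Fix a maximizing pair $(Q_1,Q_2)$. We show that $\mu=1$.

First, all partners $w_1,w_2$ with $\inf_D|w_1|>0$ satisfy
$$|w_2(z_0)|\le\mu\,|w_1(z_0)|. \tag{17}$$
Indeed, by (a) we have $w_1=Ge^s$ with $G$ invertible in $\mathcal H$. The function $e^s$ solves the $Q_1^G$-equation on $\mathbb C$ and tends to $1$ at infinity. So $w_1/G=\mathcal T_{Q_1^G}1$, and its partner $w_2/G$ equals $\mathcal T_{Q_2^G}1$. Since $(Q_1^G,Q_2^G)\in\mathcal M$, inequality (17) follows.

Next, let $m_j=\mathcal T_{Q_j}1$, and let $w_1,w_2$ be partners with $w_1(z_0)=0$. For small $t>0$, (17) applies to the partners $m_j\pm tw_j$ and gives
$$|m_2(z_0)\pm t\,w_2(z_0)|\le\mu|m_1(z_0)|=|m_2(z_0)| .$$
By the parallelogram law, $w_2(z_0)=0$. Hence there is a real-linear map $\Lambda:\mathbb C\to\mathbb C$ such that $w_2(z_0)=\Lambda w_1(z_0)$ for all partners.

Finally, let $c\in\mathbb C\setminus\{0\}$ and $G_n=ce^{n(z-z_0)}$. By the Riemann–Lebesgue lemma, $Q_j^{G_n}\to0$ in $\mathcal B$. The functions $G_n\mathcal T_{Q_j^{G_n}}1$, $j=1,2$, are partners for $(Q_1,Q_2)$. By (b), both of their values at $z_0$ tend to $c$. Thus $\Lambda c=c$. It follows that $m_2(z_0)=m_1(z_0)$, so $\mu=1$.

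Since $(Q_1^0,Q_2^0)\in\mathcal M$, we conclude that $b_2(z_0)\le b_1(z_0)$. Exchanging the two conductivities gives equality. This proves Proposition 3. $\square$
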